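# A short proof of Raufi's theorem on the curvature of singular Hermitian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raufi proved that a Griffiths seminegative singular Hermitian metric with determinant bounded below has a curvature current with measure coefficients, and that this current is the weak limit of the curvatures of any decreasing smooth seminegative approximation. We prove this by differentiating the equation $\partial h=h\theta$ once and then passing to the limit in the same equation. No pluripotential theory is used. We also obtain an error estimate, strong convergence of the connections, and a proof in every dimension of Raufi's variant without the determinant bound.

## 1. The theorem

Let $E$ be a holomorphic vector bundle of rank $r$ on a complex manifold $X$ of dimension $n$. Following Berndtsson–Păun [BP] and Raufi [R], a *singular Hermitian metric* $h$ is a measurable family of nonnegative Hermitian forms on the fibres of $E$. It is *Griffiths seminegative* ("negatively curved" in [R]) if $\|u\|_h^2$ is plurisubharmonic for every local holomorphic section $u$.

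In a holomorphic frame a metric $g$ is a matrix, with $(s,t)_g=t^*gs$. Its connection and curvature are
$$
\theta^g=g^{-1}\partial g,\qquad
\Theta^g=\bar\partial\theta^g=\sum_{j,k}\Theta^g_{jk}\,dz_j\wedge d\bar z_k .
$$
For a smooth metric, Griffiths seminegativity has its classical meaning: the matrix $g\sum\Theta^g_{jk}\xi_j\bar\xi_k$ is negative semidefinite for every $\xi\in\mathbb C^n$.

**Theorem 1 (Raufi).** *Let $h$ be a Griffiths seminegative singular Hermitian metric, and let $h_\nu$ be any sequence of smooth Griffiths seminegative metrics decreasing pointwise to $h$. Suppose that locally $\det h>\varepsilon$ for some $\varepsilon>0$. Put $\theta_\nu=\theta^{h_\nu}$ and $\Theta_\nu=\Theta^{h_\nu}$. Then:*

1. *The sequence $\theta_\nu$ is bounded in $L^2_{\rm loc}$, and the sequence $\Theta_\nu$ is bounded in $L^1_{\rm loc}$.*
2. *Both $\partial h$ and $\theta^h=h^{-1}\partial h$ belong to $L^2_{\rm loc}$, and $\theta_\nu\to\theta^h$ weakly in $L^2_{\rm loc}$.*
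3. *The current $\Theta^h=\bar\partial\theta^h$ has measure coefficients, and $\Theta_\nu\to\Theta^h$ weakly as measures.*

The assertions concern all local coefficients. They therefore hold after contraction with any smooth vector field, which is how [R] states them.

### Previous work

This is Theorem 1.4 in the arXiv version of [R]. We have stated it in the fuller form of Theorem 1.6 of the published version, as recorded in [I1, §3]. Below, numbered references to [R] are to the arXiv version.

The simplest proof I know in the literature is the original one, which later papers such as [CP], [I1] and [LX] quote. It proceeds as follows.

- It proves that $\log\det h$ is plurisubharmonic and deduces a mass bound for $\operatorname{tr}\Theta_\nu$ (Proposition 1.1 and Remark 1).
- It diagonalizes the curvature to bound $(\Theta_\nu u,u)_{h_\nu}$, and uses this to bound $\partial h_\nu$ in $L^2$ (inequality (4.1) and Proposition 1.2).
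- It proves that $\partial h_\nu$ converges weakly in $L^2$ (Lemma 4.1 and Proposition 1.2).
- It transfers the bound and the convergence to $\theta_\nu$ by estimating $h_\nu^{-1}$ and $h_\nu^{-1}-h^{-1}$ (Section 5).

Raufi showed by an example that the determinant hypothesis cannot simply be dropped. He also stated that it can be replaced by an $L^1_{\rm loc}$ bound on $\Theta_\nu$, and wrote out the proof for $n=1$. Inayama deduced the semipositive analogue of Theorem 1 using three further lemmas on distributional derivatives [I1, §3], and gave other sufficient conditions for measure coefficients in [I2].

### What is new

The proof in Section 2 replaces the four stages above by two observations.

First, the two terms in the classical formula for $\partial\bar\partial g$ have the same sign. The trace of that formula therefore bounds the connection and the whole curvature matrix at once. The formula itself appears in [R, (2.3)], but there the curvature term is estimated separately through the determinant bundle.

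Second, every weak limit $\vartheta$ of the connections solves the linear equation $h\vartheta=\partial h$. This gives the regularity of $h$ and the convergence together. As in [R], we multiply a weakly convergent sequence by a strongly convergent one, but we need no prior information about $\partial h$ and no convergence of inverses.

The only tools beyond calculus are dominated convergence, weak compactness in $L^2$, and the Riesz representation theorem. Sections 3 and 4 contain additional results and are not used in the proof.

## 2. Proof of Theorem 1

Write $|\cdot|$ for the Hilbert–Schmidt norm. Work on a bounded coordinate neighbourhood $U$ on which $E$ is trivial, $\det h>\varepsilon$ and $h_1\le MI$. The eigenvalues of $h$ are at most $M$ and their product exceeds $\varepsilon$, so
$$
cI\le h\le h_\nu\le MI,\qquad c=\varepsilon M^{1-r}. \tag{1}
$$
Fix an open set $V\Subset U$ and a function $0\le\chi\in C_c^\infty(U)$ equal to $1$ on $V$.

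**Step 1: differentiate $\partial g=g\theta^g$.** Let $g=h_\nu$. Fix $\xi\in\mathbb C^n$, let $\partial_\xi=\sum\xi_j\,\partial/\partial z_j$, let $\bar\partial_\xi$ be its conjugate, and put
$$
L=\bar\partial_\xi\partial_\xi,\qquad
A=\theta^g(\xi),\qquad
K=\bar\partial_\xi A=-\sum\Theta^g_{jk}\xi_j\bar\xi_k .
$$
We have $\partial_\xi g=gA$ and, taking adjoints, $\bar\partial_\xi g=A^*g$. Hence
$$
Lg=A^*gA+gK. \tag{2}
$$
Seminegativity says that $gK\ge0$, so $\operatorname{tr}(gK)\ge|gK|\ge c|K|$. Also $\operatorname{tr}(A^*gA)\ge c|A|^2$. The trace of (2) therefore gives
$$
c\,\bigl(|A|^2+|K|\bigr)\le L\operatorname{tr}g. \tag{3}
$$
Multiply by $\chi$ and integrate by parts:
$$
c\int_V\bigl(|A|^2+|K|\bigr)\le\int_U(\operatorname{tr}g)\,L\chi\le rM\int_U|L\chi| .
$$
The right side is independent of $\nu$. By polarization, each $\Theta^g_{jk}$ is a fixed linear combination of the matrices $K$ for finitely many $\xi$. This proves assertion 1.

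**Step 2: pass to the limit in $\partial h_\nu=h_\nu\theta_\nu$.** By Step 1, every subsequence of $(\theta_\nu)$ has a further subsequence converging weakly in $L^2(V)$, say to $\vartheta$. By dominated convergence, $h_\nu\to h$ strongly in $L^2(V)$. Along this subsequence the equation therefore passes to the limit in distributions and gives
$$
\partial h=h\vartheta .
$$
Thus $\partial h\in L^2(V)$ and $\vartheta=h^{-1}\partial h=\theta^h$. The limit does not depend on the subsequence, so the whole sequence converges weakly. This proves assertion 2.

**Step 3: apply $\bar\partial$.** It follows that $\Theta_\nu\to\Theta^h$ in distributions. By Step 1,
$$
|\langle\Theta_\nu,\phi\rangle|\le C\sup|\phi|
$$
for test forms $\phi$ supported in $V$, and this inequality passes to the limit. So $\Theta^h$ has measure coefficients by the Riesz theorem. By uniform approximation, the same inequality extends the convergence to continuous $\phi$ with compact support in $V$. This proves assertion 3. ∎

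### Remarks

(a) The rules for changing frame and coordinates pass to the limit, so $\Theta^h$ is a global $\operatorname{End}E$-valued current.

(b) Monotonicity was used only to obtain the bounds $cI\le h_\nu\le MI$ and convergence in $L^2$. The proof applies to any sequence of smooth seminegative metrics with these two properties. Locally such a sequence always exists: the convolutions of $h$ are averages of its translates, so they are seminegative and obey the same bounds (compare [BP, Proposition 3.1]).

(c) Inayama's semipositive analogue needs no further lemmas. Suppose that smooth Griffiths semipositive metrics $h_\nu$ increase to $h$, with $\det h$ locally bounded above. Then again $cI\le h_\nu\le MI$ locally. Apply Step 1 to the smooth dual metrics, whose connections and curvatures are $-{}^t\theta_\nu$ and $-{}^t\Theta_\nu$. Steps 2 and 3 do not use the sign of the curvature and apply to $h_\nu$ unchanged.

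## 3. An error estimate and strong convergence

**Proposition 2.** *In the setting of Section 2:*

(a) *There is a constant $C$, depending only on $c,M,r,U,V$, such that for all test forms $\phi$ supported in $V$,*
$$
|\langle\Theta_\nu-\Theta^h,\phi\rangle|\le C\,\|\phi\|_{C^2}\,\|h_\nu-h\|_{L^2(V)} .
$$

(b) *The connections $\theta_\nu$ converge to $\theta^h$ strongly in $L^2(V)$.*

*Proof.* Put $q_\nu=h_\nu-h\ge0$.

(a) Let $w_\nu=h_\nu^{-1}q_\nu=I-h_\nu^{-1}h$. Since $h_\nu^{-1}$ is smooth, the Leibniz rule applies and gives
$$
\theta_\nu-\theta^h=\partial w_\nu+\theta_\nu w_\nu-w_\nu\theta^h .
$$
Pair this with $\bar\partial\phi$ and integrate the first term on the right by parts. The estimate follows from Cauchy–Schwarz, the inequality $|w_\nu|\le|q_\nu|/c$, and the $L^2$ bound of Step 1, which also holds for the weak limit $\theta^h$.

(b) We adapt the classical energy argument for monotone sequences of subharmonic functions. By (2) we have $Lh_\nu\ge0$, so
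$$
\int\chi\operatorname{tr}(q_\nu Lh_\nu)\ge0 .
$$
Integrate by parts once and write $\partial_\xi h_\nu=\partial_\xi q_\nu+\partial_\xi h$. This gives
$$
\int\chi\,|\partial_\xi q_\nu|^2\le
\Bigl|\int\chi\operatorname{tr}\bigl((\partial_\xi q_\nu)^*\partial_\xi h\bigr)\Bigr|
+\int|\bar\partial_\xi\chi|\,|q_\nu|\,|\partial_\xi h_\nu| .
$$
The sequence $\partial q_\nu$ is bounded in $L^2_{\rm loc}(U)$ and tends to zero in distributions, hence weakly in $L^2_{\rm loc}(U)$. So the first term on the right tends to zero. The second tends to zero by Cauchy–Schwarz. Thus $\partial q_\nu\to0$ in $L^2(V)$. Finally,
$$
\theta_\nu-\theta^h=h_\nu^{-1}\bigl(\partial q_\nu-q_\nu\theta^h\bigr),
$$
and $q_\nu\theta^h\to0$ in $L^2(V)$ by dominated convergence. ∎

## 4. The variant without a determinant bound

We now prove, in every dimension, the statement that follows Theorem 1.4 in [R]. The assumption $\det h\not\equiv0$ is implicit there, since $h^{-1}$ must make sense.

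**Theorem 3.** *Let $X$ be connected, and let smooth Griffiths seminegative metrics $h_\nu$ decrease pointwise to $h$, with $\det h\not\equiv0$. Suppose that $\Theta_\nu$ is bounded in $L^1_{\rm loc}$. Then the conclusions of Theorem 1 hold with $L^2$ replaced by $L^p$, for every $1<p<2n/(2n-1)$.*

We need a scalar lemma. The use of logarithms to control the holomorphic part is Raufi's idea from the case $n=1$. The decomposition is the one used in the Dolbeault–Grothendieck lemma.

**Lemma 4.** *Let $f_\nu$ be smooth functions on an open subset of $\mathbb C^n$. If $\bar\partial f_\nu$ and $\log^+|f_\nu|$ are bounded in $L^1_{\rm loc}$, then $f_\nu$ is bounded in $L^p_{\rm loc}$ for $1\le p<2n/(2n-1)$.*

*Proof.* After a translation, work on a relatively compact polydisc $D^n$. Let $D'\Subset D$ be a concentric disc, and choose $\eta\in C_c^\infty(D)$ equal to $1$ near $\overline{D'}$. With $*_j$ denoting convolution in $z_j$ alone, put
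$$
T_jf=\frac1{\pi z_j}*_j\bigl(\eta(z_j)f\bigr),\qquad
P_jf=\frac1{\pi z_j}*_j\bigl(\eta_{\bar z}(z_j)f\bigr).
$$
These operators are bounded on $L^1(D^n)$. The Cauchy–Pompeiu formula gives $f=T_j\bar\partial_jf+P_jf$ wherever $z_j\in D'$. Using it successively for $j=1,\dots,n$, we obtain on $(D')^n$
$$
f_\nu=u_\nu+F_\nu,\qquad
u_\nu=\sum_{j=1}^nP_1\cdots P_{j-1}T_j\bar\partial_jf_\nu,\qquad
F_\nu=P_1\cdots P_nf_\nu .
$$
Here $u_\nu$ is bounded in $L^1$ and $F_\nu$ is holomorphic. Since
$$
\log^+|F_\nu|\le\log^+|f_\nu|+|u_\nu|,
$$
the sub-mean value inequality shows that $F_\nu$ is locally uniformly bounded. Hence $f_\nu$ is bounded in $L^1_{\rm loc}$.

Now let $N$ be the Newtonian fundamental solution of $\sum\partial_j\bar\partial_j$. For any cutoff function $\chi$,
$$
\chi f_\nu=\sum_j\partial_jN*\bar\partial_j(\chi f_\nu).
$$
The functions $\bar\partial_j(\chi f_\nu)$ are bounded in $L^1$ and supported in a fixed compact set. The kernels satisfy $|\partial_jN|\le C|z|^{1-2n}$, so they lie in $L^p_{\rm loc}$. Young's inequality finishes the proof. ∎

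*Proof of Theorem 3.* In the notation of Step 1,
$$
L\log\det g=\operatorname{tr}K=\operatorname{tr}(g^{-1}\cdot gK)\ge0 .
$$
Thus $\log\det h$ is a decreasing limit of plurisubharmonic functions. Since $X$ is connected and $\det h\not\equiv0$, it is locally integrable. In particular, $h$ is invertible almost everywhere.

Work where $h_1\le MI$, and put $\lambda=M^{1-r}\det h$, so that $h_\nu\ge\lambda I$. Inequality (3) is pointwise, so it holds with $\lambda$ in place of $c$. Integrating against $\chi$ shows that $\lambda|\theta_\nu|^2$ is bounded in $L^1_{\rm loc}$. So is $\log^+|\theta_\nu|$, because
$$
2\log^+|\theta_\nu|\le\lambda|\theta_\nu|^2+\log^+(1/\lambda).
$$
By hypothesis $\bar\partial\theta_\nu=\Theta_\nu$ is bounded in $L^1_{\rm loc}$. Lemma 4, applied to each coefficient, bounds $\theta_\nu$ in $L^p_{\rm loc}$.

By dominated convergence, $h_\nu\to h$ in $L^{p/(p-1)}_{\rm loc}$. Steps 2 and 3 now apply with weak compactness in $L^p$ in place of $L^2$. ∎
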